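# Identifying Unconventional E₆ Assignments up to the Discovery Limit of e⁺e⁻ Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract**

In E₆ models the lepton doublets and right-handed *d*-type quarks of different generations can occupy different $\bar{\mathbf 5}$'s of the **27**. Nardi and Rizzo found that a 500 GeV collider can identify these assignments for a single new boson of known mass up to 1.5 TeV, provided its mixing angle is not close to $37.76^\circ$. We show that the relative assignment of two fermions is given by the sign of one linear combination of helicity amplitudes. This sum rule holds for any number of heavy bosons, with unknown masses, couplings and kinetic mixing. We then consider models in which the extra symmetries are broken by scalars that can couple to the fermions. These have no blind region, and in each channel the wrong assignment, with all its parameters refitted, is rejected exactly as strongly as the Standard Model. The identification reach thus equals the discovery reach, which is the largest value possible. At Born level and $\chi^2=4$, the lepton assignments are identified throughout this class up to at least 5.0 TeV at a 500 GeV collider with 3.2 ab⁻¹, using asymmetries alone. With known normalization the reach is at least 8.5 TeV at a 1 TeV collider with 6.4 ab⁻¹.

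PACS numbers: 12.10.Dm, 12.60.Cn, 13.66.De, 14.70.Pw

## I. INTRODUCTION

The group E₆ provides up to two neutral gauge bosons beyond those of the Standard Model (SM), and two multiplets in each **27** with the SM quantum numbers of a lepton doublet and a *d*-type antiquark [1]. Generation dependent discrete symmetries can select a different multiplet in different generations [2]. Such unconventional assignments (UA) leave the SM gauge interactions universal, but not the new ones. They have also been used to build anomaly-free non-universal $U(1)'$ models [3].

The resulting violation of lepton universality in $e^+e^-$ annihilation was studied in Ref. [4]. Nardi and Rizzo [5] then asked whether the pattern of assignments could be determined. From the cross section and three asymmetries at 500 GeV, they concluded that it can for a boson $Z_\theta$ as heavy as 1.5 TeV. They assumed one new boson of known mass and no mixing with the SM bosons, and their method loses its power near $\theta=37.76^\circ$.

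E₆ bosons below roughly 5 TeV have since been excluded at the LHC (see Ref. [6] for a summary). An indirect signal may therefore have to be interpreted without knowing the mass of the boson, or even how many bosons contribute. A wrong assignment can then imitate the right one through a change of parameters. It can also approach the SM by decoupling, so it can never be rejected more strongly than the SM is [6]. In this paper we show that the assignments remain identifiable in this situation, and that this upper limit is attained.

In Sec. II we isolate the charge that distinguishes the two assignments and bound its propagator from below. In Sec. III we derive the sum rule, prove that the identification and discovery reaches coincide, and evaluate them. Sec. IV contains our conclusions. We work at tree level with massless fermions and flavor-diagonal couplings. All numbers follow from the formulas given below, and no simulation is involved.

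Other authors have studied the identification of a $Z'$ of unknown mass. Osland, Pankov and Tsytrinov [7] obtained reaches of 4.0 TeV at a 500 GeV collider and 7.0 TeV at 1 TeV. They also found numerically, at known mass, that identification and discovery limits coincide over part of the E₆ parameter range. The most recent analysis [6] treats a muon collider with detector effects, and finds that fitting the mass of the competing model substantially weakens the discrimination. Both works compare family-universal models with a single boson, and neither addresses UA.

Several of our ingredients have precedents. The alignment of the leptonic $\eta$ charges with hypercharge underlies the leptophobic model of Ref. [8]. That $Z_\eta$ lies outside the range of mixing angles of rank-6 models is noted in Ref. [9]. Helicity amplitudes as observables [10], sign-definite $Z'$ signals [11], convex cones of contact interactions [12] and linear tests between convex hypotheses [13] have all been used before. To our knowledge the sum rule and the equality of the two reaches are new.

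## II. UNCONVENTIONAL ASSIGNMENTS WITH SEVERAL NEUTRAL BOSONS

We write the extra charges as vectors $(Q_\psi,Q_\chi)$. The normalization $\sum_{\bf 27}Q^2=5$ gives the units $c_\psi^2=5/72$ and $c_\chi^2=1/24$. The two SM singlets $S^c$ and $\nu^c$ carry

$$
q_S=(4c_\psi,0),\qquad q_N=(c_\psi,-5c_\chi),\qquad q_S^2=q_N^2=4\,q_S\!\cdot q_N=\tfrac{10}{9}. \tag{2.1}
$$

Define $w=q_S-q_N$ and $r=(q_S+q_N)/5$. The **10** of $SU(5)$, which contains $Q$, $u^c$ and $e^c$, has charge $r$, and the **5** has charge $-2r$. The two $\bar{\mathbf 5}$'s have

$$
\ell_z=\tfrac12\,(z\,w-r), \tag{2.2}
$$

with $z=+1$ for the one in the **16** of $SO(10)$ and $z=-1$ for the one in the **10**. A pattern of assignments is a choice of signs $z_e,z_\mu,z_\tau$ for the lepton doublets and $z_b$ for $b_R$. Reversing all signs is equivalent to exchanging $q_S$ and $q_N$, so only the products $z_ez_f$ are observable [5].

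Let $q(f)=(T_3,Y;X)$ collect the weak isospin, hypercharge and extra charges of a chiral fermion. For a charged lepton $l$ and for the $b$ quark,

$$
\begin{aligned}
q(l_L)&=(-\tfrac12,-\tfrac12;\ \ell_{z_l}), & q(l_R)&=(0,-1;\ -r),\\
q(b_L)&=(-\tfrac12,\tfrac16;\ r), & q(b_R)&=(0,-\tfrac13;\ -\ell_{z_b}).
\end{aligned}
$$

It follows that

$$
\begin{aligned}
2q(l_L)-q(l_R)&=(-1,0;\ z_l\,w),\\
2q(b_L)-2q(b_R)+q(\mu_R)&=(-1,0;\ z_b\,w).
\end{aligned}\tag{2.3}
$$

These combinations eliminate $r$ and the hypercharge at the same time. For this reason kinetic mixing will drop out of the sum rule.

We first allow a general neutral sector. It consists of $W^3$, $B$ and any number of further Abelian fields, which couple to the fermions through $Q_\psi$ and $Q_\chi$ or not at all. We absorb the gauge couplings into a positive kinetic matrix $K$. Gauge invariance requires $K_{33}=1/g^2$ and forbids kinetic mixing of $W^3$; otherwise $K$ is arbitrary. The mass matrix $\mathcal M^2$ comes from any set of Higgs doublets and singlets. The mass eigenstates satisfy

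$$
\mathcal M^2v_k=M_k^2Kv_k,\qquad v_k^TKv_{k'}=\delta_{kk'}, \tag{2.4}
$$

and their couplings are $g_k(f)=q(f)\cdot v_k$. We assume that all states other than $\gamma$ and $Z$ lie above $\sqrt s$, and we call the lowest of their masses $M_1$.

Let $w_k=(0,0;w)\cdot v_k$ and $t_k=(1,0;0)\cdot v_k$. Summing over the heavy states, we define

$$
\Pi=\sum_k\frac{w_k^2}{M_k^2-s},\qquad \Pi_3=\sum_k\frac{t_k^2}{M_k^2-s}. \tag{2.5}
$$

The quantity $\Pi_3$ arises only from $Z$–$Z'$ mass mixing, and it is small. Indeed, (2.4) gives $\mathcal M^2=\sum M_k^2(Kv_k)(Kv_k)^T$, summed over all states. Since $\mathcal M^2_{33}=m_W^2/g^2$, the 33 element reads $\sum M_k^2t_k^2=g^2m_W^2$. Therefore

$$
\Pi_3\le\frac{g^2m_W^2}{M_1^2\,(M_1^2-s)}. \tag{2.6}
$$

The quantity $\Pi$ measures the strength with which the heavy bosons distinguish the two assignments. For the single boson $Z_\theta=Z_\psi\cos\theta-Z_\chi\sin\theta$ of Ref. [5], with coupling $g_X$,

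$$
\Pi=\frac53\,\frac{g_X^2\sin^2(\theta-\theta_\eta)}{M_1^2-s},\qquad \theta_\eta=37.76^\circ . \tag{2.7}
$$

The zero at $\theta_\eta$ is the blind point found there.

This zero cannot be approached if the symmetry is broken by scalars that can couple to the fermions. The SM-invariant bilinears of two **27**'s are the singlet pairs and the products $\mathbf 5\cdot\bar{\mathbf 5}$. Their charges are $2q_S$, $2q_N$, $q_S+q_N$, $-q_S$ and $-q_N$. Any SM singlet in a **27**, **351** or **351′** therefore has charge $\pm(m\,q_S+n\,q_N)$ with $m,n\ge0$.

We will speak of *Yukawa breaking* when $U(1)_\psi\times U(1)_\chi$ has a common coupling $g_X$ and is broken by any collection of such singlets. In these models we neglect kinetic and $Z$–$Z'$ mixing, as in Ref. [5]. The class includes the model of Ref. [2] and all rank-6 models whose Higgs fields lie in **27**'s and $\overline{\mathbf{27}}$'s.

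Take as the two gauge fields the combinations that couple to $S^c$ and $\nu^c$. Then, using (2.1),

$$
\mathcal M^2=\sum_\phi v_\phi^2\begin{pmatrix}m_\phi^2&m_\phi n_\phi\\ m_\phi n_\phi&n_\phi^2\end{pmatrix},\qquad
K=\frac{24}{25g_X^2}\begin{pmatrix}1&-\frac14\\-\frac14&1\end{pmatrix}. \tag{2.8}
$$

For $0\le s<M_1^2$ the matrix $\mathcal M^2-sK$ is positive definite and its off-diagonal element is non-negative. Its inverse $D$ is thus positive definite, with $D_{SN}\le0$. We have $\Pi=D_{SS}+D_{NN}-2D_{SN}$ and ${\rm Tr}\,DK=\sum_k(M_k^2-s)^{-1}$. Combining the two,

$$
\Pi=\frac{25}{24}g_X^2\sum_{k=1,2}\frac1{M_k^2-s}-\frac32D_{SN}\ \ge\ \frac{25}{24}\,\frac{g_X^2}{M_1^2}. \tag{2.9}
$$

Hence *models with Yukawa breaking have no blind region*, whatever the vacuum expectation values.

The remaining freedom in $D$ is described by two numbers,

$$
x=\frac{5\,w^TDr}{\Pi},\qquad y=\frac{25\,r^TDr}{\Pi},\qquad x^2\le y\le1. \tag{2.10}
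$$

The first inequality is the Cauchy–Schwarz inequality, and the second follows from $1-y=-4D_{SN}/\Pi$. The region (2.10) lies inside the triangle with vertices

$$
V_1=(-1,1),\qquad V_2=(1,1),\qquad V_3=(0,-1). \tag{2.11}
$$

The points $V_1$ and $V_2$ correspond to a single $Z_\chi$ and a single $Z_N$, and the origin to a single $Z_I$.

## III. IDENTIFYING THE ASSIGNMENTS AT e⁺e⁻ COLLIDERS

For $f\neq e$, the process $e^+e^-\to f\bar f$ is described by four amplitudes, labelled by the helicities $i$ of the electron and $j$ of $f$:

$$
A_{ij}-\frac{s}{e^2}\Delta^f_{ij},\qquad \Delta^f_{ij}=\sum_k\frac{g_k(e_i)\,g_k(f_j)}{M_k^2-s}. \tag{3.1}
$$

Here $A_{ij}$ contains the photon and $Z$ poles with their physical couplings, and the sum runs over the heavy states. The four observables of Ref. [5] determine the four squared amplitudes. They therefore determine the $\Delta_{ij}$ as long as the new contributions are smaller than the SM ones.

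Guided by (2.3), we define

$$
\begin{aligned}
S_l&=4\Delta^l_{LL}-2\Delta^l_{LR}-2\Delta^l_{RL}+\Delta^l_{RR},\qquad l=\mu,\tau,\\
S_b&=2\,(2\Delta^b_{LL}-2\Delta^b_{LR}+\Delta^\mu_{LR})-(2\Delta^b_{RL}-2\Delta^b_{RR}+\Delta^\mu_{RR}).
\end{aligned}\tag{3.2}
$$

Our first result is that *in the general neutral sector of Sec. II,*

$$
{\rm sign}\,S_f=z_ez_f\qquad\text{whenever }\ \Pi>\Pi_3. \tag{3.3}
$$

In fact, inserting (2.3) in (3.1) gives

$$
S_f=\sum_k\frac{(z_ew_k-t_k)(z_fw_k-t_k)}{M_k^2-s}. \tag{3.4}
$$

For $z_f=z_e$ this is a sum of squares, bounded below by $(\sqrt\Pi-\sqrt{\Pi_3})^2$. For $z_f=-z_e$ it equals $\Pi_3-\Pi$. This proves (3.3). Without $Z$–$Z'$ mass mixing, the sum rule is simply $S_f=z_ez_f\Pi$.

The condition in (3.3) is mild. For $M_1=5$ TeV and $\Pi^{-1/2}=15$ TeV, which is about the limit of sensitivity found below, (2.6) gives $\Pi_3/\Pi\lesssim10^{-3}$. Some condition is unavoidable. If $\Pi=0$, every $w_k$ vanishes and the heavy bosons couple identically in the two assignments.

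*Up to a positive factor, $S_l$ is the only linear combination of the $\Delta^l_{ij}$ that is non-negative for all equal assignments and non-positive for all opposite ones.* To see this, take $z_e=1$ and a single $Z_\theta$ with couplings $\alpha=2g(e_L)-g(e_R)$ and $\gamma=g(e_R)$. As $\theta$ varies, their ratio takes all real values. In the basis $(2L-R,\,R)$ the four amplitudes are proportional to $(z_l\alpha^2,\ \alpha\gamma,\ z_l\alpha\gamma,\ \gamma^2)$. Let a combination have coefficients $a_1,\dots,a_4$. Setting $\alpha=0$ forces $a_4=0$. Taking $|\gamma/\alpha|$ large, with either sign, then forces $a_2+z_la_3=0$ for both values of $z_l$. Only $a_1$ survives.

We now turn to the statistical power of the measurement in models with Yukawa breaking. We set $z_e=1$ without loss of generality, and write $z=z_f$ and $d_{ij}=100\Delta_{ij}/\Pi$. From (2.2) and (2.10), in the order $(LL,LR,RL,RR)$,

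$$
\begin{aligned}
d^{\,l}&=\big(G,\ -10x+2y,\ -10zx+2y,\ 4y\big),\\
d^{\,b}&=\big(10x-2y,\ -G,\ -4y,\ 10zx-2y\big),\\
G&=25z-5(1+z)x+y .
\end{aligned}\tag{3.5}
$$

Let the luminosity $\mathcal L$ be shared equally between two runs with reversed polarizations, in which the two beams have opposite helicity. Define $\omega=1+|P_{e^-}P_{e^+}|$ and $P=(|P_{e^-}|+|P_{e^+}|)/\omega$, and let "$+$" denote the run with mostly left-handed electrons. We count forward ($F$) and backward ($B$) events. The angular distributions are $(1\pm\cos\vartheta)^2$, whose integrals over the two hemispheres are in the ratio $7:1$. For left-handed electrons we accordingly define

$$
\begin{aligned}
n_{LF}&=7A_{LL}^2+A_{LR}^2, & u_{LF}&=7A_{LL}d_{LL}+A_{LR}d_{LR},\\
n_{LB}&=A_{LL}^2+7A_{LR}^2, & u_{LB}&=A_{LL}d_{LL}+7A_{LR}d_{LR},
\end{aligned}\tag{3.6}
$$

and similarly with $L\leftrightarrow R$. In each hemisphere $h$ we set $n_{\pm h}=\frac{1\pm P}2n_{Lh}+\frac{1\mp P}2n_{Rh}$, and likewise for $u$.

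We assume $M_1^2\gg s$ and keep only the interference with the SM. With $\sigma_0=4\pi\alpha_{\rm em}^2/3s$, efficiency $\epsilon$ and color factor $N_c$, the four counts are

$$
N_{\pm h}=\frac{\epsilon N_c\,\omega\mathcal L\sigma_0}{32}\Big(n_{\pm h}-2\,\frac{s\Pi}{100e^2}\,u_{\pm h}\Big). \tag{3.7}
$$

The expected $\chi^2$ against the SM is then $\chi^2_{\rm SM}=\kappa^2\langle u,u\rangle$, where

$$
\langle u,v\rangle=\sum_{\pm,h}\frac{u_{\pm h}v_{\pm h}}{n_{\pm h}},\qquad
\kappa=\sqrt{\frac{\epsilon N_c\,\omega\mathcal L\sigma_0}{8}}\ \frac{s\Pi}{100e^2}. \tag{3.8}
$$

Suppose that the data come from a model with signal $\kappa u$, and are fitted by a model with the opposite assignment and signal $\kappa'v$. Then

$$
\chi^2=\chi^2_{\rm SM}-2\kappa\kappa'\langle u,v\rangle+\kappa'^2\langle v,v\rangle .
$$

If $\langle u,v\rangle\le0$ for all pairs of models with opposite assignments, the best fit is at $\kappa'=0$. Our second result is that this is the case, so that

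$$
\boxed{\ \inf_{\text{wrong assignment}}\chi^2=\chi^2_{\rm SM}\ } \tag{3.9}
$$

in each channel. The infimum runs over all masses, couplings and Higgs sectors with Yukawa breaking. We prove (3.9) in two settings:

(i) for leptons, at any $P$ and any $\sqrt s\ge240$ GeV, with known normalization;

(ii) for leptons and $b$ quarks, at 500 GeV with $(|P_{e^-}|,|P_{e^+}|)=(0.8,0.3)$, with any normalization error.

We use the inputs of Ref. [5]: $\sin^2\theta_w=0.2325$, $m_Z=91.187$ GeV, $\alpha_{\rm em}^{-1}=127.9$ and $g_X=e/\cos\theta_w$. The SM amplitudes are

$$
A_{ij}=Q_eQ_f+\frac{\epsilon_i^e\,\epsilon_j^f}{\sin^2\theta_w\cos^2\theta_w}\,\frac{s}{s-m_Z^2},
$$

where $\epsilon^f_j=T_3-Q_f\sin^2\theta_w$.

*Proof in setting (i).* The leptonic amplitudes are monotonic in $s$, and above 240 GeV they satisfy

$$
1.40\le A_{LL}\le1.47,\qquad1.30\le A_{RR}\le1.36,\qquad0.59\le A_{LR}=A_{RL}\le0.66 .
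$$

Let $u$ belong to $z=+1$ and $v$ to $z=-1$, at independent points of (2.10). By (3.5), $d_{LL}$ lies in $[16,36]$ for $u$ and in $[-25,-24]$ for $v$. For both, $d_{LR},d_{RL}\in[-8,12]$ and $d_{RR}\in[0,4]$. For $v$ we also have $d_{LR}+d_{RL}\in[0,4]$.

Let $I_h(P)$ be the contribution of hemisphere $h$ to $\langle u,v\rangle$. Dropping the index $h$, put $n=n_L+n_R$, $\lambda=(n_L-n_R)/n$, $U=u_L+u_R$ and $\bar u=u_L-u_R-\lambda U$, and similarly for $v$. Then $2n_\pm=n(1\pm P\lambda)$ and $2u_\pm=U(1\pm P\lambda)\pm P\bar u$. Substitution gives

$$
I_h(P)=\frac1n\Big[UV+\frac{P^2\bar u\bar v}{1-P^2\lambda^2}\Big]=(1-\beta_h)I_h(0)+\beta_hI_h(1),\qquad
\beta_h=\frac{P^2(1-\lambda^2)}{1-P^2\lambda^2}. \tag{3.10}
$$

Here $I_h(0)=UV/n$ and $I_h(1)=u_Lv_L/n_L+u_Rv_R/n_R$.

In the forward hemisphere, (3.6) gives

$$
u_L\ge151.5,\quad v_L\le-227,\quad u_R,v_R\in[-5.3,46],\quad n_L\in[14,15.6],\quad n_R\in[12.1,13.4].
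$$

Hence

$$
I_F(0)\le-\frac{146\cdot181}{29}<-910,\qquad I_F(1)\le-\frac{151.5\cdot227}{15.6}+\frac{46^2}{12.1}<-2020 .
$$

In the backward hemisphere,

$$
u_L\in[-15,109],\quad v_L\in[-74,22],\quad u_R,v_R\in[-37,61],\quad V\in[-37,0],
$$

with $n_L\ge4.39$ and $n_R\ge4.12$. Hence

$$
I_B(0)\le\frac{52\cdot37}{8.51}<230,\qquad I_B(1)\le\frac{109\cdot22}{4.39}+\frac{61^2}{4.12}<1450 .
$$

In the forward hemisphere $|\lambda|<0.13$, so $\beta_F\ge0.98P^2$, while $\beta_B\le P^2$. Therefore

$$
\langle u,v\rangle\le-680-1110\beta_F+1220\beta_B\le-680+133P^2<0, \tag{3.11}
$$

as required.

*Proof in setting (ii).* Here $P=0.887$ and $\omega=1.24$. The amplitudes $A_{ij}$ are $(1.415,\,0.639,\,0.639,\,1.313)$ for leptons and $(0.988,\,0.213,\,-0.236,\,0.438)$ for $b$ quarks.

For two groups of bins $a$ and $a'$, with $n$ and $u$ summed within each group, let

$$
C(a,a')=\sqrt{\frac{n_an_{a'}}{n_a+n_{a'}}}\,\Big(\frac{u_a}{n_a}-\frac{u_{a'}}{n_{a'}}\Big).
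$$

The form (3.8) is the Euclidean product in the coordinates

$$
p_1=\frac{\sum u}{\sqrt{\sum n}},\qquad p_2=C(+,-),\qquad p_3=C(+F,+B),\qquad p_4=C(-F,-B). \tag{3.12}
$$

The quantities $-\kappa p_a$ are the shifts of the total rate, of $A_{LR}$, and of $A_{FB}$ in each run, in units of their statistical errors. A fractional normalization error $\delta$ multiplies the $p_1$ term by $\rho=1/(1+\delta^2N_{\rm tot})$, which lies in $[0,1]$.

The vectors (3.5) are affine in $(x,y)$, and $\langle u,v\rangle$ is affine in $\rho$. It therefore suffices to check the vertices (2.11) at $\rho=0$ and $\rho=1$. Their coordinates are listed in Table I.

**TABLE I.** The coordinates (3.12) at the vertices (2.11).

| $z$ | vertex | leptons: $p_1$ | $p_2$ | $p_3$ | $p_4$ | $b$: $p_1$ | $p_2$ | $p_3$ | $p_4$ |
|---|---|---|---|---|---|---|---|---|---|
| + | $V_1$ | 94.9 | 48.7 | 6.0 | −15.4 | −59.8 | −1.8 | 36.9 | −12.8 |
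| + | $V_2$ | 23.4 | 19.2 | 25.0 | 17.4 | 22.4 | −14.3 | 19.7 | 1.3 |
| + | $V_3$ | 34.7 | 44.3 | 20.4 | 1.5 | −8.1 | −2.9 | 27.7 | 10.1 |
| − | $V_1$ | −34.7 | −29.3 | −35.3 | 13.5 | −5.8 | −25.9 | −30.2 | −4.1 |
| − | $V_2$ | −34.7 | −59.4 | −5.6 | −16.5 | 21.9 | 31.8 | −25.2 | −16.1 |
| − | $V_3$ | −59.2 | −34.0 | −15.5 | −1.0 | 18.7 | 8.1 | −28.3 | 5.7 |

For leptons, $p_1$, $p_2$ and $p_3$ all have the sign of $z$. In any product between opposite assignments the $p_4$ term is below $290$, and the $p_2$ term is below $-560$. All such products are thus negative.

For $b$ quarks, with rows for $z=+$ and columns for $z=-$, the nine products are

$$
\rho=0:\ -10\begin{pmatrix}102&78&113\\23&97&67\\80&95&75\end{pmatrix},\qquad
\rho=1:\ -10\begin{pmatrix}67&209&225\\36&48&25\\76&113&90\end{pmatrix}. \tag{3.13}
$$

All are negative, by margins far larger than the rounding errors. This completes the proof of (3.9).

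The result extends to a complete pattern of assignments. The channels are statistically independent, so any pattern that is wrong in some channels has a $\chi^2$ at least equal to the sum of their $\chi^2_{\rm SM}$. If the normalization errors are correlated, the sum is to be taken at $\rho=0$.

We can now give reaches that hold throughout the class. At every vertex of Table I, and hence for every model with Yukawa breaking,

$$
\begin{aligned}
z\,(4p_1+3p_2+4p_3+3p_4)/\sqrt{50}&\ge42.9 &&\text{(leptons)},\\
z\,(5p_2+4p_3+2p_4)/\sqrt{45}&\ge34.4 &&\text{(leptons)},\\
z\,(4p_3-p_2)/\sqrt{17}&\ge22.5 &&(b\text{ quarks}).
\end{aligned}\tag{3.14}
$$

Each line defines a fixed combination of observables, with unit statistical variance, whose sign gives the assignment without any fit. The last two involve only asymmetries, and so do not depend on the luminosity or the overall efficiency. By the Cauchy–Schwarz inequality, each line also bounds $\chi_{\rm SM}/\kappa$ from below.

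We take $\mathcal L=3.2$ ab⁻¹, the part of the 500 GeV ILC program with opposite beam helicities [14], and the efficiencies $\epsilon_l=0.95$ and $\epsilon_b=0.60$ of Ref. [7]. With $\sigma_0=398.8$ fb, Eqs. (2.9) and (3.8) give

$$
\kappa_l\ge1.47\,({\rm TeV}/M_1)^2,\qquad\kappa_b\ge2.02\,({\rm TeV}/M_1)^2 .
$$

The wrong assignment then has $\chi^2\ge4$ up to the masses in the first three rows of Table II. These are worst cases. For a single $Z_\chi$ and equal lepton assignments, for example, Table I gives 8.9 TeV. Near these masses the amplitudes shift by only about 0.005, which justifies keeping just the interference term.

For other colliders we apply (3.10) to $\langle u,u\rangle$ and keep only the forward hemisphere. The bounds above give, for either assignment,

$$
\langle u,u\rangle\ge(1-\beta_F)\frac{146^2}{29}+\beta_F\frac{151.5^2}{15.6}\ge700\,(1+P^2).
$$

Together with (2.9) and (3.9), this shows that in each lepton channel

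$$
\inf_{\text{wrong assignment}}\chi^2\ \ge\ 1.6\,\epsilon\,\omega\,(1+P^2)\,\frac{\mathcal L}{{\rm fb}^{-1}}\,\frac{s}{{\rm TeV}^2}\Big(\frac{{\rm TeV}}{M_1}\Big)^4 . \tag{3.15}
$$

The last three rows of Table II follow from this formula. The unpolarized case applies also to a muon collider, with $e$ and $\mu$ interchanged.

**TABLE II.** Guaranteed identification reach in $M_1$ at $\chi^2=4$, from one channel, for all models with Yukawa breaking. For $\chi^2=25$ the masses are multiplied by 0.63.

| $\sqrt s$ (TeV) | $\mathcal L$ (ab⁻¹) | polarizations | channel | normalization | reach (TeV) |
|---|---|---|---|---|---|
| 0.5 | 3.2 | 0.8, 0.3 | $\mu$ or $\tau$ | known | 5.6 |
| 0.5 | 3.2 | 0.8, 0.3 | $\mu$ or $\tau$ | free | 5.0 |
| 0.5 | 3.2 | 0.8, 0.3 | $b$ | free | 4.7 |
| 1 | 6.4 | 0.8, 0.3 | $\mu$ or $\tau$ | known | 8.5 |
| 3 | 5 | 0.8, 0 | $\mu$ or $\tau$ | known | 12.9 |
| 10 | 10 | 0, 0 | $\mu$ or $\tau$ | known | 24.8 |

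Most of the numerical gain over Ref. [5] comes from luminosity. For the 50 fb⁻¹ and $P=0.9$ assumed there, (3.15) gives 1.7 TeV with statistical errors only. The difference is that this bound holds for every model in the class, with both masses unknown.

Finally, little is lost by using the general sum rule instead. In setting (ii),

$$
100\,S_l/\Pi=0.732\,p_1+0.754\,p_2+1.930\,p_3+1.150\,p_4 . \tag{3.16}
$$

This can be checked on the rows of Table I, which span the four-dimensional space of amplitudes, so it holds for arbitrary $\Delta_{ij}$. The coefficient vector has length 2.48. With known normalization, the sign of $S_l$ is therefore measured at $40.3\,\kappa$ standard deviations, compared with $42.9\,\kappa$ in (3.14). The cost in mass reach is 3%.

Neglecting $Z$–$Z'$ mass mixing, a $2\sigma$ determination of the sign is possible for $\Pi^{-1/2}\le14.9$ TeV, for any number of bosons and any kinetic mixing. A normalization error of 0.1% lowers this to 14.4 TeV. For a single $Z_\theta$ at an arbitrary angle, (2.7) converts the first figure into $M_1\le6.9\,|\sin(\theta-\theta_\eta)|$ TeV.

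## IV. SUMMARY AND CONCLUSIONS

The relative E₆ assignments of the leptons and of $b_R$ can be determined without knowing the spectrum of the new gauge bosons. They are given by the signs of the combinations (3.2), from which both hypercharge and the family-universal extra charge cancel. For leptons no other linear combination has this property. The method fails only when the new bosons essentially decouple from the charge that distinguishes the assignments.

That failure does not occur when the extra symmetries are broken by scalars that can couple to the fermions. In these models the signals of equal and opposite assignments always form an obtuse angle. A deviation from the SM in a given channel therefore identifies the assignment with the same significance with which it is observed. We proved this for leptons at all polarizations and all energies above 240 GeV, and for $b$ quarks in one 500 GeV configuration.

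The reaches in Table II are Born-level projections. They omit radiative corrections, acceptance cuts, polarization errors and the misidentification of the $b$ charge. These must be included in an experimental analysis, and electroweak corrections in particular will be sizeable at 10 TeV. Adding other channels, including Bhabha scattering, can only increase the significance with which a wrong pattern is rejected.

## References

[1] J. L. Hewett and T. G. Rizzo, Phys. Rep. **183**, 193 (1989); P. Langacker, arXiv:0801.1345.

[2] E. Nardi, Phys. Rev. D **48**, 3277 (1993), hep-ph/9304266.

[3] L. L. Everett, J. Jiang, P. Langacker and T. Liu, arXiv:0911.5349.

[4] E. Nardi, hep-ph/9309239.

[5] E. Nardi and T. G. Rizzo, hep-ph/9401260.

[6] V. Bhatt, I. M. Lewis, K. Mękała and J. Reuter, arXiv:2612.31015.

[7] P. Osland, A. A. Pankov and A. V. Tsytrinov, arXiv:0912.2806.

[8] K. S. Babu, C. Kolda and J. March-Russell, hep-ph/9603212; see also T. G. Rizzo, hep-ph/9806397.

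[9] V. Barger, D. Marfatia and A. Peterson, arXiv:1206.6649.

[10] A. A. Babich, A. A. Pankov and N. Paver, hep-ph/9811328.

[11] A. V. Gulov and V. V. Skalozub, Phys. Rev. D **61**, 055007 (2000); F. del Aguila, J. de Blas, P. Langacker and M. Pérez-Victoria, arXiv:1104.5512.

[12] C. Zhang and S.-Y. Zhou, arXiv:2005.03047; B. Fuks, Y. Liu, C. Zhang and S.-Y. Zhou, arXiv:2009.02212.

[13] A. Goldenshluger, A. Juditsky and A. Nemirovski, Electron. J. Statist. **9**, 1645 (2015).

[14] *The International Linear Collider: Report to Snowmass 2021*, arXiv:2203.07622.
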